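\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{globalClaim}{Claim}[subsection]

\newcommand{\SCC}{\mathrm{SCC}}
\newcommand{\SCCcof}{\mathrm{SCC}^{\mathrm{cof}}}
\newcommand{\SCCsplit}{\mathrm{SCC}^{\mathrm{split}}}
\newcommand{\Gcof}{\mathcal{G}^{\mathrm{cof}}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Strong Chang's Conjecture and the dagger principle]{Strong Chang's Conjecture at every regular cardinal, and the dagger principle}
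\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle $\dagger$ of Foreman, Magidor and Shelah says that every forcing which preserves stationary subsets of $\omega_1$ is semiproper. We prove that $\dagger$ is equivalent to semiproperness of Namba forcing at every regular cardinal $\lambda \ge \omega_2$, and to the weakest form of Strong Chang's Conjecture at every such $\lambda$. This is an analogue of Ketonen's characterization of strong compactness. We show that no cardinal can be left out of the hypothesis. We also show that $\dagger$ is equivalent to semiproperness of a family of variants of the Friedman-Krueger poset, which answers a question of Cox and Sakai.
\end{abstract}

\maketitle

\section{Introduction}

Foreman-Magidor-Shelah~\cite{FMS} derived the following principle from Martin's Maximum:
\[
\dagger: \quad \text{every poset that preserves stationary subsets of $\omega_1$ is semiproper.}
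\]
It also follows from Rado's Conjecture (Doebler~\cite{Doebler}), and it accounts for many of the consequences that these two axioms share. For example, it implies that the nonstationary ideal on $\omega_1$ is presaturated (Usuba~\cite{Usuba}), and that the Singular Cardinal Hypothesis holds and $\square(\lambda)$ fails for all regular $\lambda \ge \omega_2$ (Sakai-Veli\v{c}kovi\'c~\cite{SV}). It holds after a strongly compact cardinal is Levy collapsed to $\omega_2$.

Some individual instances of $\dagger$ are forms of Chang's Conjecture. Shelah~\cite{Shelah} showed that Namba forcing is semiproper exactly when $\SCCcof$ holds. Cox-Sakai~\cite{CS}, continuing Cox~\cite{Cox}, showed that the poset of Friedman-Krueger~\cite{FK} is semiproper exactly when $\SCCsplit$ holds. Both principles imply the Strong Chang's Conjecture $\SCC$ of Todorcevic~\cite{Todorcevic}, and all three can be forced from a measurable cardinal. The known characterizations of the full principle $\dagger$ are of a different kind, in that they concern subsets of size $\omega_1$ of an arbitrarily large set (Section \ref{sec_Prelims} has the definitions):

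\begin{theorem}[Shelah~\cite{Shelah}; Doebler-Schindler~\cite{DS}]\label{thm_Known}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $\dagger$.
 \item Whenever $\omega_1 \subseteq X$ and $S \subseteq [X]^\omega$ is stationary, there is a set $W$ of size $\omega_1$ such that $\omega_1 \subseteq W \subseteq X$ and $S \cap [W]^\omega$ is semistationary in $[W]^\omega$.
 \item For every $\lambda \ge \omega_2$, every $A \in [\lambda]^{\omega_1}$, and all large $\theta$, every countable $M \prec (H_\theta,\in,\Delta)$ has a countable elementary $\sqsubseteq$-extension which has, as an element, some $W \in [\lambda]^{\omega_1}$ with $A \subseteq W$.
\end{enumerate}
\end{theorem}

The same remark applies to the two-cardinal Namba forcings, whose trees branch along small subsets of $\lambda$, and whose relation to $\dagger$ is studied in Tsukuura~\cite{Tsukuura}. Cox~\cite{CoxSurvey} surveys this area.

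In this paper we show that ordinals are enough. For regular $\lambda \ge \omega_2$, let $\SCC(\lambda)$ say that every countable elementary substructure of a large $H_\theta$ can be enlarged so that its supremum below $\lambda$ increases, while its intersection with $\omega_1$ stays the same. Let $\SCCcof(\lambda)$ say that the supremum can be made arbitrarily large.

\begin{theorem}[Main Theorem]\label{thm_Main}
The following are equivalent, where $\lambda$ ranges over the regular cardinals $\ge \omega_2$:
\begin{enumerate}[label=(\alph*)]
 \item\label{item_Dagger} $\dagger$.
 \item\label{item_Namba} For every $\lambda$, the Namba forcing $\Nm(\lambda)$ is semiproper.
 \item\label{item_Some} For every $\lambda$, some semiproper poset forces that $\lambda$ has cofinality $\omega$.
 \item\label{item_Friedman} For every $\lambda$ and every stationary $T \subseteq \lambda \cap \mathrm{cof}(\omega)$, the poset that shoots a closed copy of $\omega_1$ through $T$ is semiproper.
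 \item\label{item_FK} For every proper $\PP$ that adds a real and preserves $\omega_2$, the poset ``$\PP$, followed by shooting a club through $[\omega_2]^\omega \setminus V$'' is semiproper.
 \item\label{item_Game} For every $\lambda$, the following game $\Gcof(\lambda)$ of length $\omega$ is determined. In round $n$, Player I chooses $F_n: \lambda \to \omega_1$, and then Player II chooses $\delta_n < \omega_1$. Player II wins if the set of $\alpha < \lambda$ such that $F_k(\alpha) < \sup_n \delta_n$ for all $k<\omega$ is unbounded in $\lambda$.
 \item\label{item_SCCcof} For every $\lambda$, $\SCCcof(\lambda)$ holds.
 \item\label{item_SCC} For every $\lambda$, $\SCC(\lambda)$ holds.
\end{enumerate}
\end{theorem}

That $\dagger$ implies the other clauses follows from known arguments. The new content is that each of them implies $\dagger$. In particular, semiproperness of Namba forcing at all regular cardinals already yields the consequences of $\dagger$ listed above.

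Ketonen~\cite{Ketonen} proved that a regular uncountable $\kappa$ is strongly compact provided that every regular $\lambda \ge \kappa$ carries a uniform $\kappa$-complete ultrafilter. Theorem \ref{thm_Main} does the same for $\dagger$; see also Corollary \ref{cor_Ketonen}. The difficulty lies at singular cardinals. An ordinal above $\sup(M \cap \omega_{k+1})$ traps $M \cap \omega_{k+1}$ inside a set of size $\omega_k$, so below $\aleph_\omega$ one can reach a set of size $\omega_1$ by an easy induction. But $M \cap \aleph_\omega$ is cofinal in $\aleph_\omega$, and the induction stops there. We get around this by coding a countable set as a supremum below a larger regular cardinal, and then descending through cofinalities instead of cardinalities.

The next theorem shows that every cardinal is needed.

\begin{theorem}\label{thm_Sharp}
Suppose that $\dagger$ holds, $\lambda \ge \omega_2$ is regular, and there is a strongly compact cardinal above $\lambda$. Then there is a forcing extension, with no new sequences of ordinals of length less than $\lambda$, in which $\SCC(\lambda)$ fails but $\SCCcof(\mu)$ holds for every regular $\mu \ge \omega_2$ other than $\lambda$.
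\end{theorem}

Cox and Sakai asked at the end of \cite{CS} whether there is a proper $\PP$ adding a real for which semiproperness of the poset in clause \ref{item_FK} is strictly stronger than $\SCCsplit$.\footnote{$\SCCsplit$ says that every countable $M \prec (H_\theta,\in,\Delta)$ has two countable elementary $\sqsubseteq$-extensions such that neither one's intersection with $\omega_2$ is included in the other's.} By Theorem \ref{thm_Main}, these statements together amount to all of $\dagger$. A single small poset already answers the question:

\begin{corollary}\label{cor_Question}
Let $\PP = \Col(\omega_2,\omega_3) * \Add(\omega)$. Semiproperness of ``$\PP$, followed by shooting a club through $[\omega_2]^\omega \setminus V$'' implies $\SCCsplit$. If a measurable cardinal is consistent, then ZFC does not prove the converse.
\end{corollary}

Section \ref{sec_Prelims} contains definitions and preliminary lemmas, and Section \ref{sec_Main} proves Theorem \ref{thm_Main}. Theorem \ref{thm_Sharp} and Corollary \ref{cor_Question} are proved in Section \ref{sec_Sharp}. Section \ref{sec_Conclusion} discusses local versions of the main theorem.

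\section{Preliminaries, and Strong Chang's Conjecture at a regular cardinal}\label{sec_Prelims}

Throughout, $\theta$ is a large regular cardinal, $\Delta$ is a wellorder of $H_\theta$, and $\Af = (H_\theta,\in,\Delta)$. Skolem hulls are taken in $\Af$. We write $x \sqsubseteq y$ when $x \subseteq y$ and $x \cap \omega_1 = y \cap \omega_1$. If $\omega_1 \subseteq W$, a set $S \subseteq [W]^\omega$ is \emph{semistationary} in $[W]^\omega$ if the set of $y \in [W]^\omega$ that $\sqsubseteq$-extend a member of $S$ is stationary.

A condition $q \in \PP$ is an \emph{$(M,\PP)$-semimaster condition} if it forces that each name in $M$ for an ordinal below $\omega_1^V$ takes its value in $M$. When $\PP \in M \prec \Af$, this says that $q$ forces $M[\dot{G}] \cap \omega_1^V = M \cap \omega_1$. The poset $\PP$ is \emph{semiproper} if, for all large $\theta$ and all countable $M \prec \Af$ with $\PP \in M$, each condition in $M$ extends to an $(M,\PP)$-semimaster condition. As usual, it is equivalent to require this for club-many $M$ and one large $\theta$.

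\begin{definition}\label{def_SCC}
Let $\lambda \ge \omega_2$ be regular. The principles $\SCC(\lambda)$ and $\SCCcof(\lambda)$ assert the following for all sufficiently large regular $\theta$, all $\Delta$, and all countable $M \prec \Af$ with $\lambda \in M$.
\begin{itemize}
 \item $\SCC(\lambda)$: there is a countable $N \prec \Af$ such that $M \sqsubseteq N$ and $\sup(M \cap \lambda) < \sup(N \cap \lambda)$.
 \item $\SCCcof(\lambda)$: for each $\beta < \lambda$ there is a countable $N \prec \Af$ such that $M \sqsubseteq N$ and $\beta < \sup(N \cap \lambda)$.
\end{itemize}
\end{definition}

For $\lambda = \omega_2$ these are the principles $\SCC$ and $\SCCcof$ of \cite{CS}. For a countable set $x$, put
\[
E_\lambda(x) := \{ \alpha < \lambda \ : \ f(\alpha) \in x \text{ for every } f \in x \cap {}^{\lambda}\omega_1 \}.
\]
If $\lambda \in M \prec \Af$ and $\alpha < \lambda$, then it is standard that $\Hull(M \cup \{\alpha\})$ is the set of all $f(\alpha)$, where $f \in M$ is a function with domain $\lambda$. So $\alpha \in E_\lambda(M)$ if and only if $\alpha$ belongs to some elementary $\sqsubseteq$-extension of $M$. Note also that $E_\lambda(M) = E_\lambda(M \cap H_{\lambda^+})$.

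The next lemma is the usual reduction to a club; compare Lemma 13 of \cite{Cox}. It allows us to use one $\theta$ for many cardinals at once.

\begin{lemma}\label{lem_Club}
For regular $\lambda \ge \omega_2$, the following are equivalent:
\begin{enumerate}
 \item $\SCC(\lambda)$.
 \item\label{item_ClubVersion} $E_\lambda(x) \nsubseteq \sup(x \cap \lambda)$ for club-many $x \in [H_{\lambda^+}]^\omega$.
 \item The assertion in Definition \ref{def_SCC} holds for every regular $\theta > 2^\lambda$.
\end{enumerate}
The same is true of $\SCCcof(\lambda)$, with ``$E_\lambda(x)$ is unbounded in $\lambda$'' in clause \eqref{item_ClubVersion}.
\end{lemma}
\begin{proof}
For (1) $\implies$ (2), project the club of countable $M \prec \Af$ with $\lambda \in M$ to $H_{\lambda^+}$. For (2) $\implies$ (3), let $\theta > 2^\lambda$ and $\lambda \in M \prec \Af$. Some club witnessing (2) belongs to $M$, and hence has $M \cap H_{\lambda^+}$ as an element. Now take $N = \Hull(M \cup \{\alpha\})$ for a suitably large $\alpha \in E_\lambda(M)$. The remaining implication is trivial.
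\end{proof}

By the same projection, to prove either principle it suffices to check the condition on $E_\lambda(M)$ for club-many $M \in [H_\theta]^\omega$. We will often do so using the following observation.

\begin{lemma}\label{lem_Semimaster}
Suppose $\PP, \lambda \in M \prec \Af$, $M$ is countable, and $G \subseteq \PP$ is a generic filter containing an $(M,\PP)$-semimaster condition. Then $M[G] \cap \lambda$ is included in the ground model set $E_\lambda(M)$.
\end{lemma}
\begin{proof}
If $\alpha \in M[G] \cap \lambda$ and $f \in M \cap {}^{\lambda}\omega_1$, then $f(\alpha) \in M[G] \cap \omega_1^V \subseteq M$.
\end{proof}

We now describe the posets in Theorem \ref{thm_Main}. Let $\lambda \ge \omega_2$ be regular. Conditions in $\Nm(\lambda)$ are the nonempty subtrees of ${}^{<\omega}\lambda$ in which every node has an extension with $\lambda$ many immediate successors; the order is inclusion. For stationary $T \subseteq \lambda \cap \mathrm{cof}(\omega)$, conditions in $\mathbb{F}(T)$ are the increasing continuous sequences from $T$ of countable successor length. If $\PP$ adds a real and preserves $\omega_1$ and $\omega_2$, then $\dot{\mathbb{C}}$ names the poset of $\subseteq$-increasing continuous sequences from $[\omega_2]^\omega \setminus V$ of countable successor length. The last two posets are ordered by end-extension. The Friedman-Krueger poset is $\Add(\omega) * \dot{\mathbb{C}}$.

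\begin{fact}\label{fact_SSP}
\leavevmode
\begin{enumerate}
 \item $\Nm(\lambda)$ preserves stationary subsets of $\omega_1$ and forces $\cf(\lambda) = \omega$ (see \cite{Shelah}).
 \item $\mathbb{F}(T)$ preserves stationary subsets of $\omega_1$, and adds an increasing, continuous, cofinal $g: \omega_1 \to \lambda$ with range included in $T$ (see \cite{FMS}).
 \item If $\PP$ is proper, adds a real, and preserves $\omega_2$, then $\PP * \dot{\mathbb{C}}$ preserves stationary subsets of $\omega_1$. It adds a continuous increasing chain $\langle z_i : i < \omega_1 \rangle$ of countable sets, none of which is in $V$, whose union is $\omega_2^V$.\footnote{By theorems of Gitik~\cite{Gitik} and Veli\v{c}kovi\'c~\cite{Velickovic}, $[\omega_2]^\omega \setminus V$ is projective stationary in $V^{\PP}$. See the introduction of \cite{Cox}.}
\end{enumerate}
\end{fact}

The last lemma of this section is a theorem of ZFC. It produces a model whose supremum below $\nu$ codes its intersection with $X$. The proof is a Namba-style game argument of the kind used by Veli\v{c}kovi\'c~\cite{Velickovic} and Foreman-Magidor~\cite{FM}.

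\begin{lemma}\label{lem_Coding}
Suppose $\omega_1 \subseteq X$, $S \subseteq [X]^\omega$ is stationary, and $\nu > |S|$ is regular. For each $a \in S$, let $T_a$ be a stationary subset of $\nu \cap \mathrm{cof}(\omega)$. Then for all large $\theta$ and all $p \in H_\theta$, there is a countable $M \prec \Af$ such that
\[
p \in M, \qquad M \cap X \in S, \qquad \text{and} \qquad \sup(M \cap \nu) \in T_{M \cap X}.
\]
\end{lemma}
\begin{proof}
For $a \in S$, consider the game $\mathcal{H}_a$ in which, in round $n<\omega$, Player I plays $\beta_n < \nu$ and Player II plays $\alpha_n \in (\beta_n,\nu)$. Player II wins if
\begin{equation}\label{eq_Win}
\Hull\big(a \cup \{p\} \cup \{\alpha_n : n < \omega\}\big) \cap X = a.
\end{equation}
A failure of \eqref{eq_Win} is witnessed by finitely many of the $\alpha_n$, so the game is determined.

Suppose that Player I has a winning strategy $\sigma_a$ in $\mathcal{H}_a$ for every $a \in S$. We regard $\sigma_a$ as a function from ${}^{<\omega}\nu$ to $\nu$, applied to the previous moves of II. Since $|S| < \nu$, we can choose $\alpha_n < \nu$ recursively so that $\alpha_n > \sigma_a(\alpha_0,\dots,\alpha_{n-1})$ for all $a \in S$. For this fixed sequence, the set of $a \in [X]^\omega$ that satisfy \eqref{eq_Win} contains a club. So some $a \in S$ satisfies \eqref{eq_Win}, and then II defeats $\sigma_a$ by playing the $\alpha_n$. This is a contradiction.

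Hence there is an $a \in S$ for which II has a winning strategy $\tau$ in $\mathcal{H}_a$. Club-many $\gamma < \nu$ are closed under $\tau$ and satisfy $\Hull(a \cup \{p\} \cup \gamma) \cap \nu = \gamma$. Choose such a $\gamma$ in $T_a$. Let I play a sequence cofinal in $\gamma$, let II answer by $\tau$, and let $M$ be the hull in \eqref{eq_Win}. Then $M \cap X = a$ and $\sup(M \cap \nu) = \gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

The main implication is \ref{item_SCC} $\implies$ \ref{item_Dagger}, and we prove it first. We then prove
\[
\text{\ref{item_Dagger}} \implies \text{\ref{item_Namba}} \implies \text{\ref{item_Some}} \implies \text{\ref{item_SCCcof}} \implies \text{\ref{item_SCC}},
\]
followed by
\[
\text{\ref{item_Dagger}} \implies \text{\ref{item_Friedman}} \implies \text{\ref{item_SCC}},
\qquad
\text{\ref{item_Dagger}} \implies \text{\ref{item_FK}} \implies \text{\ref{item_SCC}},
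\qquad
\text{\ref{item_Game}} \iff \text{\ref{item_SCCcof}}.
\]
The claims are stated with local hypotheses, because they will be used again later.

\subsection{\ref{item_SCC} $\implies$ \ref{item_Dagger}}\label{sec_MainDirection}

The principle $\SCC(\nu)$ gives no control over which ordinal is added to a model. Nevertheless, finitely many applications of such principles suffice to catch one particular ordinal in a small set.

\begin{globalClaim}\label{clm_Descent}
Let $\nu \ge \omega_2$ be regular, and assume $\SCC(\mu)$ for all regular $\mu \in [\omega_2,\nu]$. Let $\theta > 2^\nu$, and let $M \prec \Af$ be countable with $\nu \in M$. Then there are a countable $N \prec \Af$ and a set $Z \in N$ such that
\[
M \sqsubseteq N, \qquad |Z| \le \omega_1, \qquad \text{and} \qquad \sup(M \cap \nu) \in Z.
\]
\end{globalClaim}
\begin{proof}
We fix $\Af$ and use induction on $\nu$, proving the statement for all $M$ at once. Let $\gamma := \sup(M \cap \nu)$. By $\SCC(\nu)$ and Lemma \ref{lem_Club}, there is a countable $M' \prec \Af$ such that $M \sqsubseteq M'$ and $M' \cap [\gamma,\nu) \ne \emptyset$. Let $\alpha$ be the least element of $M' \cap [\gamma,\nu)$. If $\alpha = \gamma$, then $N := M'$ and $Z := \{\gamma\}$ are as required.

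So assume $\alpha > \gamma$. Since $M \cap \nu \subseteq M' \cap \alpha \subseteq \gamma$, we have
\begin{equation}\label{eq_SameSup}
\sup(M' \cap \alpha) = \gamma < \alpha.
\end{equation}
The ordinal $\alpha$ is not a successor, since its predecessor would belong to $M' \cap [\gamma,\alpha)$. It does not have cofinality $\omega$, since $M' \cap \alpha$ would then be cofinal in $\alpha$. Thus $\mu := \cf(\alpha)$ is uncountable, $\mu < \nu$, and $\mu \in M'$.

Fix an increasing, continuous, cofinal $c: \mu \to \alpha$ in $M'$, and let $\gamma' := \sup(M' \cap \mu)$. This is a limit ordinal below $\mu$. By elementarity, $c[M' \cap \mu]$ is a cofinal subset of $M' \cap \alpha$. So \eqref{eq_SameSup} and the continuity of $c$ give
\[
c(\gamma') = \gamma.
\]
If $\mu = \omega_1$, let $N := M'$ and let $Z$ be the range of $c$. If $\mu \ge \omega_2$, apply the induction hypothesis to $\mu$ and $M'$. It gives a countable $N \prec \Af$ with $M' \sqsubseteq N$, and a set $Z' \in N$ of size at most $\omega_1$ with $\gamma' \in Z'$. Then $Z := c[Z' \cap \mu]$ belongs to $N$, has size at most $\omega_1$, and has $\gamma$ as an element.
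\end{proof}

We combine this with Lemma \ref{lem_Coding}. The idea of decoding a set from a partition into stationary pieces goes back to the work of Solovay and Ketonen on strong compactness.

\begin{globalClaim}\label{clm_Capture}
Suppose $\omega_1 \subseteq X$ and $S \subseteq [X]^\omega$ is stationary. Assume $\SCC(\mu)$ for all regular $\mu \in [\omega_2, |S|^+]$. Then for all large $\theta$ there are countable $M, N \prec \Af$ and a set $S' \in N$ such that
\begin{itemize}
 \item $X, S \in M$ and $M \sqsubseteq N$;
 \item $S' \subseteq S$ and $|S'| \le \omega_1$; and
 \item $M \cap X \in S'$.
\end{itemize}
\end{globalClaim}
\begin{proof}
Let $\nu := |S|^+$, and note that $\nu \ge \omega_2$. Fix a sequence $\vec{T} = \langle T_a : a \in S \rangle$ of pairwise disjoint stationary subsets of $\nu \cap \mathrm{cof}(\omega)$. By Lemma \ref{lem_Coding}, there is a countable $M \prec \Af$ containing $X$, $S$, $\nu$ and $\vec{T}$ such that $a := M \cap X \in S$ and $\gamma := \sup(M \cap \nu) \in T_a$. Let $N$ and $Z$ be given by Claim \ref{clm_Descent}, and define
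\[
S' := \{ b \in S \ : \ T_b \cap Z \ne \emptyset \}.
\]
This set is definable from elements of $N$, so it belongs to $N$. It has size at most $\omega_1$ because the $T_b$ are disjoint. Finally, $a \in S'$ because $\gamma \in T_a \cap Z$.
\end{proof}

\begin{globalClaim}\label{clm_SSR}
Under the hypotheses of Claim \ref{clm_Capture}, there is a set $W$ of size $\omega_1$ such that $\omega_1 \subseteq W \subseteq X$ and $S \cap [W]^\omega$ is semistationary in $[W]^\omega$.
\end{globalClaim}
\begin{proof}
Take $M$, $N$ and $S'$ from Claim \ref{clm_Capture}. Let $a := M \cap X$ and $W := \omega_1 \cup \bigcup S'$. Then $W \in N$, $|W| = \omega_1$, and $a \in S \cap [W]^\omega$. Since $M \sqsubseteq N$, we have $a \sqsubseteq N \cap W$.

If $S \cap [W]^\omega$ were not semistationary, then by elementarity $N$ would contain a club $C \subseteq [W]^\omega$ with no member that $\sqsubseteq$-extends an element of $S$. But $N \cap W$ belongs to every club subset of $[W]^\omega$ that lies in $N$.
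\end{proof}

So \ref{item_SCC} implies clause (ii) of Theorem \ref{thm_Known}, and hence $\dagger$. For completeness we recall the argument for this last step, which comes from \cite{FMS} and \cite{Shelah}.

Suppose $\PP$ preserves stationary subsets of $\omega_1$ but is not semiproper. By pressing down, there are a large regular $\chi$, a condition $p$, and a stationary $S \subseteq [H_\chi]^\omega$ such that no $x \in S$ has an $(x,\PP)$-semimaster condition below $p$. Let $W$ be given by Claim \ref{clm_SSR}, and write it as the union of a continuous increasing chain $\langle W_i : i < \omega_1 \rangle$ of countable sets. Then
\[
B := \{ i < \omega_1 \ : \ W_i \cap \omega_1 = i, \text{ and } x \sqsubseteq W_i \text{ for some } x \in S \}
\]
is stationary. Let $G$ be generic with $p \in G$. In $V[G]$ there are club-many $i<\omega_1$ such that every name in $W_i$ for an ordinal below $\omega_1^V$ has value less than $i$. Since $B$ remains stationary, one such $i$ lies in $B$. Choose $x \in S$ with $x \sqsubseteq W_i$. Every name in $x$ for an ordinal below $\omega_1^V$ then takes its value in $x \cap \omega_1$, and some $q \le p$ in $G$ forces this. This contradicts $x \in S$.

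\subsection{\ref{item_Dagger} implies \ref{item_Namba}, \ref{item_Friedman} and \ref{item_FK}; and \ref{item_Namba} $\implies$ \ref{item_Some}}

All of these are immediate from Fact \ref{fact_SSP}.

\subsection{\ref{item_Some} $\implies$ \ref{item_SCCcof} $\implies$ \ref{item_SCC}}

The second implication is trivial. The first is proved as in Shelah's theorem for $\omega_2$. Let $\PP$ be semiproper and force $\cf(\lambda) = \omega$, and let $M \prec \Af$ be countable with $\PP, \lambda \in M$. Take a generic $G$ that contains an $(M,\PP)$-semimaster condition. Then $M[G]$ contains a cofinal $\omega$-sequence in $\lambda$, and so includes its range. By Lemma \ref{lem_Semimaster}, $E_\lambda(M)$ is unbounded in $\lambda$.

\subsection{\ref{item_Friedman} $\implies$ \ref{item_SCC}}

Fix disjoint stationary sets $T_0, T_1 \subseteq \lambda \cap \mathrm{cof}(\omega)$. Let $M \prec \Af$ be countable and contain $\lambda$, $T_0$ and $T_1$. Put $\gamma := \sup(M \cap \lambda)$ and $\delta := M \cap \omega_1$, and choose $k \in \{0,1\}$ with $\gamma \notin T_k$.

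Let $G \subseteq \mathbb{F}(T_k)$ be generic and contain an $(M,\mathbb{F}(T_k))$-semimaster condition, and let $g: \omega_1 \to T_k$ be the generic function. Since $g \in M[G]$ is cofinal in $\lambda$ and $M[G] \cap \omega_1 = \delta$, the set $g[\delta]$ is a cofinal subset of $M[G] \cap \lambda$. By continuity,
\[
\sup(M[G] \cap \lambda) = g(\delta) \in T_k.
\]
This ordinal is at least $\gamma$ and is different from $\gamma$. So $M[G]$ meets $[\gamma,\lambda)$, and by Lemma \ref{lem_Semimaster}, so does $E_\lambda(M)$. Hence $\SCC(\lambda)$ holds.

\subsection{\ref{item_FK} $\implies$ \ref{item_SCC}}

For regular $\lambda \ge \omega_2$, let
\[
\PP_\lambda := \Col(\omega_2,\lambda) * \Add(\omega).
\]
The first factor adds a surjection from $\omega_2$ onto $\lambda$ by initial segments, and it adds no $\omega_1$-sequences of ordinals. So $\PP_\lambda$ is proper, adds a real, and preserves $\omega_2$. It therefore suffices to prove the following.

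\begin{globalClaim}\label{clm_FK}
If $\PP_\lambda * \dot{\mathbb{C}}$ is semiproper, then $\SCC(\lambda)$ holds.
\end{globalClaim}
\begin{proof}
Let $M \prec \Af$ be countable and contain $\lambda$ and the poset, and let $\delta := M \cap \omega_1$. Let $G * H$ be a generic filter containing a semimaster condition for $M$, where $G$ is generic for $\Col(\omega_2,\lambda)$ and $H$ is generic for the remaining two steps. Write $g: \omega_2^V \to \lambda$ for the surjection added by $G$, and put $N := M[G * H]$. Then
\[
M \sqsubseteq M[G] \sqsubseteq N.
\]

The set $M[G] \cap \omega_2^V$ is countable in $V[G]$, so it belongs to $V$. On the other hand, the chain $\langle z_i : i < \omega_1 \rangle$ from Fact \ref{fact_SSP} belongs to $N$, and so
\[
N \cap \omega_2^V = \bigcup_{i < \delta} z_i = z_\delta \notin V.
\]
Hence there is an $\eta \in N \cap \omega_2^V$ that is not in $M[G]$.

This $\eta$ lies above every element of $M[G] \cap \omega_2^V$. Otherwise, $\eta < \xi$ for some $\xi \in M[G] \cap \omega_2^V$. Take a surjection $e: \omega_1 \to \xi$ in $M[G]$. By elementarity of $N$ we have $\eta = e(i)$ for some $i < \delta$, and so $\eta \in M[G]$, a contradiction.

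Each element of $M \cap \lambda$ has a $g$-preimage in $M[G]$. It follows that $M \cap \lambda \subseteq g[\eta]$. Let $\alpha := \sup g[\eta]$, so that $\alpha \in N$ and $\alpha \ge \sup(M \cap \lambda)$. The function $g \restriction \eta$ belongs to $V$ and has size at most $\omega_1$ there, so $\alpha < \lambda$. By Lemma \ref{lem_Semimaster}, $\alpha \in E_\lambda(M)$.
\end{proof}

\subsection{\ref{item_Game} $\iff$ \ref{item_SCCcof}}

This follows from the next claim. For $\lambda = \omega_2$ its second part is due to Shelah~\cite{Shelah}, and the proof is the same in general.

\begin{globalClaim}\label{clm_Game}
Let $\lambda \ge \omega_2$ be regular. Player I has no winning strategy in $\Gcof(\lambda)$. Player II has a winning strategy if and only if $\SCCcof(\lambda)$ holds.
\end{globalClaim}
\begin{proof}
Let $\sigma$ be a strategy for I, viewed as a function of the previous moves of II. For each $\alpha < \lambda$, choose a limit ordinal $\delta(\alpha) < \omega_1$ such that $\sigma(s)(\alpha) < \delta(\alpha)$ for all finite sequences $s$ from $\delta(\alpha)$. Some value $\delta$ is taken by unboundedly many $\alpha$. Player II defeats $\sigma$ by playing a sequence cofinal in $\delta$.

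If $\SCCcof(\lambda)$ holds, let II play $\delta_n := \omega_1 \cap \Hull(\{\lambda, F_0, \dots, F_n\})$. At the end of the game, put $M := \Hull(\{\lambda\} \cup \{F_n : n < \omega\})$. Then $\sup_n \delta_n = M \cap \omega_1$, so the unbounded set $E_\lambda(M)$ witnesses that II has won.

Conversely, let $\tau$ be a winning strategy for II, and let $M \prec \Af$ be countable with $\lambda, \tau \in M$. Have I enumerate $M \cap {}^{\lambda}\omega_1$, and have II follow $\tau$. Every $\delta_n$ belongs to $M$, so $\sup_n \delta_n \le M \cap \omega_1$. Since II wins, $E_\lambda(M)$ is unbounded in $\lambda$.
\end{proof}

This completes the proof of Theorem \ref{thm_Main}.

\section{Proofs of Theorem \ref{thm_Sharp} and Corollary \ref{cor_Question}}\label{sec_Sharp}

We need one way to make $\SCC(\lambda)$ fail, and one way to make $\SCCcof(\lambda)$ hold. The first lemma is close to the arguments by which stationary reflection and the failure of square are derived from semistationary reflection; see \cite{SV}.

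\begin{lemma}\label{lem_Reflect}
If $\SCC(\lambda)$ holds, then for every stationary $T \subseteq \lambda \cap \mathrm{cof}(\omega)$ there is an $\alpha < \lambda$ of uncountable cofinality such that $T \cap \alpha$ is stationary in $\alpha$.
\end{lemma}
\begin{proof}
Split $T$ into pairwise disjoint stationary sets $T_\delta$, for $\omega \le \delta < \omega_1$. Apply Lemma \ref{lem_Coding} with $X = \omega_1$, $\nu = \lambda$, and $S$ the set of countably infinite ordinals. We get a countable $M \prec \Af$, containing $\lambda$, $T$ and the partition, such that $\gamma := \sup(M \cap \lambda)$ belongs to $T_\delta$, where $\delta := M \cap \omega_1$.

By $\SCC(\lambda)$ there is a countable $N \prec \Af$ with $M \sqsubseteq N$ that meets $[\gamma,\lambda)$. Let $\alpha$ be the least element of $N \cap [\gamma,\lambda)$. The ordinal $\delta$ is definable from $\gamma$ and the partition, and $\delta \notin N$. So $\gamma \notin N$, and thus $\alpha > \gamma$. As in the proof of Claim \ref{clm_Descent}, $\alpha$ has uncountable cofinality and $\sup(N \cap \alpha) = \gamma$. Every club subset of $\alpha$ that belongs to $N$ therefore contains the point $\gamma \in T$. By elementarity, $T \cap \alpha$ is stationary in $\alpha$.
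\end{proof}

The next lemma is a version of a theorem of Sakai~\cite{Sakai} about semiproper ideals on $\omega_2$.

\begin{lemma}\label{lem_Embedding}
Let $\lambda \ge \omega_2$ be regular. Suppose that some semiproper poset adds an elementary embedding $j$ from $H_{\lambda^+}^V$ into a transitive set, such that $j(\omega_1^V) = \omega_1^V$ and $\sup j[\lambda] < j(\lambda)$. Then $\SCCcof(\lambda)$ holds.
\end{lemma}
\begin{proof}
Let $M \prec \Af$ be countable and contain $\lambda$, the poset, and a name for $j$. Let $\delta := M \cap \omega_1$, and in $V$ let $\vec{F} = \langle F_n : n < \omega \rangle$ enumerate $M \cap {}^{\lambda}\omega_1$. Take a generic $G$ containing a semimaster condition for $M$, and let $\xi := \sup j[\lambda]$. For each $n$, the ordinal $j(F_n)(\xi)$ belongs to $M[G] \cap \omega_1^V$, so it is less than $\delta$.

We have $j(\delta) = \delta$ and $j(\vec{F}) = \langle j(F_n) : n < \omega \rangle$. Given $\beta < \lambda$, the ordinal $\xi$ witnesses that there is an $\alpha \in (j(\beta), j(\lambda))$ with $j(\vec{F})(n)(\alpha) < j(\delta)$ for all $n$. By elementarity, there is an $\alpha \in (\beta,\lambda)$ with $F_n(\alpha) < \delta$ for all $n$. So $E_\lambda(M)$ is unbounded in $\lambda$.
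\end{proof}

With Theorem \ref{thm_Main}, this gives a statement that has the same shape as Ketonen's theorem.

\begin{corollary}\label{cor_Ketonen}
Suppose that every regular $\lambda \ge \omega_2$ carries an $\omega_2$-complete precipitous ideal $\mathcal{I}$, containing the bounded subsets of $\lambda$, such that $\wp(\lambda)/\mathcal{I}$ is semiproper. Then $\dagger$ holds.
\end{corollary}

We also need the following standard computation.

\begin{lemma}\label{lem_Collapse}
Suppose that $\rho$ is regular and uncountable, $\kappa > \rho$ is inaccessible, and $\mu \ge \kappa$ is a regular cardinal that carries a uniform $\kappa$-complete ultrafilter. Then $\Col(\rho,{<}\kappa)$ forces $\SCCcof(\mu)$.
\end{lemma}
\begin{proof}
Let $j: V \to N$ be the ultrapower embedding. It is the identity on $V_\kappa$, and $\sup j[\mu] \le [\mathrm{id}] < j(\mu)$. The poset $j(\Col(\rho,{<}\kappa))$ factors as $\Col(\rho,{<}\kappa) \times \mathbb{R}$, where $\mathbb{R}$ is $\sigma$-closed in $N$.

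Let $G \subseteq \Col(\rho,{<}\kappa)$ be generic. Since $N$ is closed under $\omega$-sequences in $V$, and $G$ adds no $\omega$-sequences, $\mathbb{R}$ is $\sigma$-closed in $V[G]$. If $K \subseteq \mathbb{R}$ is generic over $V[G]$, then $j$ lifts to an elementary embedding from $V[G]$ into $N[G \times K]$. In $V[G]$ the cardinal $\mu$ is regular and at least $\omega_2$, so Lemma \ref{lem_Embedding} applies there.
\end{proof}

Finally, we note a consequence of Claim \ref{clm_Game}:
\begin{equation}\label{eq_Preserve}
\text{a forcing that adds no $\mu$-sequences of ordinals preserves $\SCCcof(\mu)$.}
\end{equation}
Indeed, such a forcing adds no new runs of $\Gcof(\mu)$, so a winning strategy for II remains winning.

\begin{proof}[Proof of Theorem \ref{thm_Sharp}]
Let $\kappa > \lambda$ be strongly compact. Let $V_1$ be an extension of $V$ by the usual poset that adds a nonreflecting stationary set $T \subseteq \lambda \cap \mathrm{cof}(\omega)$ by initial segments (see \cite{Cummings}). This poset adds no sequences of length less than $\lambda$. It has size less than $\kappa$, so $\kappa$ is strongly compact in $V_1$. Let $V_2$ be an extension of $V_1$ by $\Col(\lambda,{<}\kappa)$. This collapse is ${<}\lambda$-closed, so in $V_2$ the set $T$ is still stationary and nonreflecting. By Lemma \ref{lem_Reflect}, $\SCC(\lambda)$ fails in $V_2$.

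Let $\mu \ge \omega_2$ be regular in $V_2$. If $\mu < \lambda$, then $\SCCcof(\mu)$ holds in $V$ by Theorem \ref{thm_Main}, and it holds in $V_2$ by \eqref{eq_Preserve}. If $\mu > \lambda$, then $\mu \ge \kappa$, and $\mu$ carries a uniform $\kappa$-complete ultrafilter in $V_1$. So $\SCCcof(\mu)$ holds in $V_2$ by Lemma \ref{lem_Collapse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Question}]
The poset in question is $\PP_{\omega_3} * \dot{\mathbb{C}}$. It makes $([\omega_2]^\omega)^V$ nonstationary. By Theorem 1.2 of \cite{CS}, the existence of a semiproper poset with this property implies $\SCCsplit$.

For the second statement, Levy collapse a measurable cardinal to $\omega_2$. Then $\SCCcof(\omega_2)$ holds by Lemma \ref{lem_Collapse}. Next add a nonreflecting stationary subset of $\omega_3 \cap \mathrm{cof}(\omega)$ by initial segments. By \eqref{eq_Preserve}, $\SCCcof(\omega_2)$ still holds, and by \cite{CS} it implies $\SCCsplit$. But $\SCC(\omega_3)$ now fails by Lemma \ref{lem_Reflect}. So by Claim \ref{clm_FK}, the poset $\PP_{\omega_3} * \dot{\mathbb{C}}$ of the final model is not semiproper.
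\end{proof}

\section{Concluding Remarks}\label{sec_Conclusion}

Usuba~\cite{Usuba} asked whether $\SCC(\omega_2)$ implies $\SCCcof(\omega_2)$. We do not settle that question here. Theorem \ref{thm_Main} shows that the global forms of the two principles are equivalent, and its proof bounds the number of instances that are needed:

\begin{corollary}\label{cor_Local}
Let $\lambda \ge \omega_2$ be regular. If $\SCC(\mu)$ holds for all regular $\mu \in [\omega_2,(2^\lambda)^+]$, then $\SCCcof(\lambda)$ holds.
\end{corollary}
\begin{proof}
Otherwise, by Lemma \ref{lem_Club}, the set $S$ of $x \in [H_{\lambda^+}]^\omega$ for which $E_\lambda(x)$ is bounded in $\lambda$ is stationary. It has size at most $2^\lambda$. Take $M$, $N$ and $S'$ from Claim \ref{clm_Capture}. Since $|S'| \le \omega_1$, there is a $\beta \in N \cap \lambda$ such that $E_\lambda(x) \subseteq \beta$ for all $x \in S'$. In particular $E_\lambda(M) \subseteq \beta$. But $M \sqsubseteq N$, so $\beta \in E_\lambda(M)$, a contradiction.
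\end{proof}

There is also a version for a tail of the cardinals. For any cardinal $\kappa \ge \omega_2$, the following are equivalent:
\begin{itemize}
 \item $\SCC(\lambda)$ holds for all regular $\lambda \ge \kappa$;
 \item clause (ii) of Theorem \ref{thm_Known} holds with ``$|W| < \kappa$'' in place of ``$|W| = \omega_1$''.
\end{itemize}
For the forward direction, run the proof in Section \ref{sec_MainDirection} with $\nu = \max(|S|,\kappa)^+$, and stop the descent in Claim \ref{clm_Descent} as soon as $\mu < \kappa$. For the other direction, suppose that the set $S$ of counterexamples to clause \eqref{item_ClubVersion} of Lemma \ref{lem_Club} is stationary. Reflect it to a set $W$ of size less than $\kappa$, and let $\alpha := \sup(W \cap \lambda)$. Some $y \in [W]^\omega$ is closed under the map $f \mapsto f(\alpha)$ on $W \cap {}^{\lambda}\omega_1$ and $\sqsubseteq$-extends some $x \in S$. Then $\alpha \in E_\lambda(x)$ and $\alpha \ge \sup(x \cap \lambda)$, a contradiction.

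By Claim \ref{clm_SSR}, the principles $\SCC(\mu)$ for regular $\mu \le (\lambda^\omega)^+$ give semistationary reflection in $[\lambda]^\omega$. The successor in this bound comes from Lemma \ref{lem_Coding}, where Player II has to outrun one strategy for each element of $S$. The first place where it may matter is $\aleph_\omega$.

\begin{question}
Suppose that $\SCC(\mu)$ holds for all regular $\mu \in [\omega_2,\aleph_{\omega+1}]$. Must every stationary subset of $[\aleph_\omega]^\omega$ be semistationary in $[W]^\omega$ for some $W \supseteq \omega_1$ of size $\omega_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Cox} S. Cox, \emph{Chang's Conjecture and semiproperness of nonreasonable posets}, Monatsh. Math. \textbf{187} (2018); arXiv:1605.00296.

\bibitem{CoxSurvey} S. Cox, \emph{Adjoining only the things you want: a survey of Strong Chang's Conjecture and related topics}, arXiv:1908.05334.

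\bibitem{CS} S. Cox and H. Sakai, \emph{A variant of Shelah's characterization of Strong Chang's Conjecture}, Math. Log. Q. \textbf{65} (2019); arXiv:1811.06402.

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Doebler} P. Doebler, \emph{Rado's Conjecture implies that all stationary set preserving forcings are semiproper}, J. Math. Log. \textbf{13} (2013).

\bibitem{DS} P. Doebler and R. Schindler, \emph{$\Pi_2$ consequences of BMM + NS$_{\omega_1}$ is precipitous and the semiproperness of stationary set preserving forcings}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. \textbf{186} (2001).

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988).

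\bibitem{FK} S.-D. Friedman and J. Krueger, \emph{Thin stationary sets and disjoint club sequences}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Gitik} M. Gitik, \emph{Nonsplitting subset of $P_\kappa(\kappa^+)$}, J. Symbolic Logic \textbf{50} (1985).

\bibitem{Ketonen} J. Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972).

\bibitem{Sakai} H. Sakai, \emph{Semiproper ideals}, Fund. Math. \textbf{186} (2005).

\bibitem{SV} H. Sakai and B. Veli\v{c}kovi\'c, \emph{Stationary reflection principles and two cardinal tree properties}, J. Inst. Math. Jussieu \textbf{14} (2015); arXiv:1301.7528.

\bibitem{Shelah} S. Shelah, \emph{Proper and improper forcing}, second ed., Springer, 1998, Chapters X--XIII.

\bibitem{Todorcevic} S. Todorcevic, \emph{Conjectures of Rado and Chang and cardinal arithmetic}, Finite and infinite combinatorics in sets and logic, Kluwer, 1993.

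\bibitem{Tsukuura} K. Tsukuura, \emph{On semiproperness of Namba forcings and ideals in Prikry extensions}, arXiv:2311.11498.

\bibitem{Usuba} T. Usuba, \emph{Bounded dagger principles}, Math. Log. Q. \textbf{60} (2014).

\bibitem{Velickovic} B. Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992).

\end{thebibliography}

\end{document}
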